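\documentclass[12pt,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.7in,textheight=9.4in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\title[Stability of the many-body Blaschke--Santal\'o inequality]
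{Sharp dimension-free stability of the many-body Blaschke--Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge3$, and let $K_1,\ldots,K_k\subset\R^n$ be origin-symmetric sets with
$\sum_{i<j}\ip{x_i}{x_j}\le\binom k2$ whenever $x_i\in K_i$. Chen, Li, Xi and Xu showed that $\prod_i|K_i|\le|B^n|^k$, with equality only for unit balls. We prove that if $\prod_i|K_i|=e^{-\delta}|B^n|^k$ with $\delta\le c$, then
\[
 \sum_{i=1}^k\left(\frac{|K_i\triangle B_i|}{|K_i|}\right)^2\le C\delta ,
\]
where $B_i$ is the centered ball with the volume of $K_i$. The constants $c$ and $C$ depend neither on $n$ nor on $k$, and the exponent is optimal. For $n\ne3$ we also find the optimal exponent of stability in the Hausdorff distance.

The proof joins a remainder term in the pseudo-Euclidean volume bound to a dimension-free stability estimate for the displacement concavity of entropy.
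\end{abstract}

\maketitle

\section{Introduction and main results}

For an origin-symmetric convex body $K\subset\R^n$ with polar $K^\circ$, the Blaschke--Santal\'o inequality \cite{Blaschke,Santalo} reads
\[
 |K|\,|K^\circ|\le|B^n|^2 .
\]
Its extremals are the centered ellipsoids. Quantitative versions of this characterization were proved by B\"or\"oczky \cite{Boroczky} and by Ball and B\"or\"oczky \cite{BB}, in the plane by Ivaki \cite{Ivaki}, and for functions by Barthe, B\"or\"oczky and Fradelizi \cite{BBF}.

Kolesnikov and Werner \cite{KW} proposed an extension to $k$ functions, in which the inner product is replaced by the interaction
\[
 \cS_2(x_1,\ldots,x_k)=\sum_{1\le i<j\le k}\ip{x_i}{x_j}
\]
of the Wasserstein barycenter problem. They proved it for unconditional functions. Kalantzopoulos and Saroglou \cite{KS} weakened this assumption, and showed that the conjecture is equivalent to a volume inequality for sets satisfying the polarity condition
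\begin{equation}\label{polarity}
 \cS_2(x_1,\ldots,x_k)\le\binom k2,\qquad\forall\,x_i\in K_i .
\end{equation}
The functional inequality with an exponential profile is due to Nakamura and Tsuji \cite{NT}, and to Courtade and Wang \cite{CW} without symmetry. The inequality for sets, and with it the whole conjecture, was recently established by Chen, Li, Xi and Xu.

\begin{oldtheorem}[{\cite[Theorem 1.1]{CLXX}}]\label{thmA}
If $K_1,\ldots,K_k\subset\R^n$ are origin-symmetric measurable sets of finite volume satisfying \eqref{polarity}, then $\prod_i|K_i|\le|B^n|^k$. When $k\ge3$, equality forces $K_1=\cdots=K_k=B^n$ up to null sets.
\end{oldtheorem}

Thus affine invariance is lost as soon as there are three bodies. The aim of this paper is to make this rigidity quantitative, with the best exponent and with absolute constants. We know of no earlier quantitative form of Theorem~\ref{thmA} for $k\ge3$.

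For a set $K$ of finite positive volume, define its volume radius and its asymmetry by
\[
 r(K)=\left(\frac{|K|}{|B^n|}\right)^{1/n},\qquad
 A(K)=\frac{|K\triangle\, r(K)B^n|}{|K|}.
\]
The \emph{deficit} of a $k$-tuple is
\[
 \delta=\delta(K_1,\ldots,K_k)=\sum_{i=1}^k\log\frac{|B^n|}{|K_i|}.
\]

\begin{theorem}[Dimension-free stability]\label{mainthm}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$, $k\ge3$, and let $K_1,\ldots,K_k\subset\R^n$ be origin-symmetric measurable sets of finite positive volume satisfying \eqref{polarity}. Then
\begin{equation}\label{main}
 \prod_{i=1}^k|K_i|\le|B^n|^k
 \exp\left(-c\min\Big\{1,\ \sum_{i=1}^k\big(A(K_i)^2+n\log^2r(K_i)\big)\Big\}\right).
\end{equation}
\end{theorem}

For $k\ge3$ this contains both assertions of Theorem~\ref{thmA}. Each of the two terms in the remainder has the right order for every $n$ and $k$; see Section~\ref{sec:sharp}. For $k=2$ the statement is false, because of polar pairs of ellipsoids.

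For convex bodies we prove more. Consider the normalized moment of inertia
\[
 J(K)=\frac{n+2}{n\,r(K)^2\,|K|}\int_K|x|^2\dd x ,
\]
which equals $1$ for centered balls. By Lemma~\ref{inertia} below, $A(K)^2\le n(J(K)-1)$.

\begin{theorem}[Stability of the moments of inertia]\label{convexthm}
There are absolute constants $c,C>0$ such that, for $n\ge2$, $k\ge3$, and origin-symmetric convex bodies satisfying \eqref{polarity} with $\delta\le c$,
\begin{equation}\label{convexbound}
 \sum_{i=1}^k\big(J(K_i)-1+\log^2r(K_i)\big)\le\frac{C\delta}{n}.
\end{equation}
\end{theorem}

The Hausdorff distance $d_H$ detects small caps, so there the exponent has to depend on the dimension.

\begin{theorem}[Hausdorff stability]\label{hausthm}
Put $q=2$ if $n=2$ and $q=(n+1)/2$ if $n\ge4$. If $n=3$, fix any $q\in(2,3]$. There are $c',C'>0$, depending only on $n$ and $q$, such that for $k\ge3$ and origin-symmetric convex bodies satisfying \eqref{polarity} with $\delta\le c'$,
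\[
 \sum_{i=1}^kd_H(K_i,B^n)^q\le C'\delta .
\]
For $n\ne3$, the exponent $q$ cannot be decreased.
\end{theorem}

Two questions are left open. We do not know whether the minimum with $1$ can be removed from \eqref{main}; this matters only for tuples whose deficit is not small. We also do not determine the exact order in Theorem~\ref{hausthm} when $n=3$.

The proof of Theorem~\ref{convexthm} has three parts. First, we apply the volume estimate of \cite{CLXX} to a different graph. Instead of the barycentric plan, we couple the bodies in pairs and then merge the pairs one at a time. The resulting lower bound has a remainder, and gives
\[
 \sum_{i<j}g(K_i,K_j)\le k\delta .
\]
Here $g(K,L)$ is the entropy gained at the midpoint of the Wasserstein geodesic between the uniform measures $\mu_K$ and $\mu_L$.

Second, we show that a small gain forces
\[
 W_2(\mu_K,\mu_L)^2\le C\,s(\mu_K)^2\,g(K,L),
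\]
where $s(\mu_K)^2$ is comparable to the Poincar\'e constant of $K$. Controlling a Brenier map by a Poincar\'e inequality is an idea of Figalli, Maggi and Pratelli \cite{FMP}, and Eldan and Klartag \cite{EK} related the Wasserstein stability of the Brunn--Minkowski inequality to concentration constants. The difficulty here is that $g$ controls only the logarithms of the eigenvalues of the map. We overcome it by working in the Hessian metric, using results of Kolesnikov \cite{Kol}, Klartag and Kolesnikov \cite{KK}, and E.~Milman \cite{Milman}.

Third, a homogeneous form of \eqref{polarity} converts the closeness of the bodies to one another into
\[
 \sum_{i=1}^k\big(J(K_i)-1\big)\le C\delta\Big(\frac1n+s^2\Big),
 \qquad s=s(\mu_{K_1}).
\]
Conversely, $s^2\le C(J(K_1)-1+1/n)$. For small $\delta$ these two inequalities imply $s^2\le C/n$. This is why no general bound on the Poincar\'e constants of convex bodies is needed, and no logarithm of $n$ is lost.

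Section~\ref{sec:prelim} collects the tools. The first two parts are carried out in Sections~\ref{sec:gap} and~\ref{sec:displacement}. Theorems~\ref{mainthm} and~\ref{convexthm} are proved in Section~\ref{sec:proof}, and Theorem~\ref{hausthm} in Section~\ref{sec:haus}. The examples are in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, and $c,C$ denote positive absolute constants that may change from line to line. Symmetric means origin-symmetric. For a symmetric convex body $K$, we write $\|\cdot\|_K$ for its norm, $\rho_K$ for its radial function, and $\mu_K$ for the uniform probability measure on $K$. The uniform probability measure on $S^{n-1}$ is $\sigma$.

We use two facts from \cite{CLXX}. The first is \cite[Lemma 2.1]{CLXX}: if symmetric measurable sets of finite positive volume satisfy \eqref{polarity}, then their closed convex hulls are convex bodies satisfying \eqref{polarity}. The second is the following volume estimate.

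\begin{lemma}[{\cite[Lemma 4.1]{CLXX}}]\label{volume}
Let $\Omega=-\Omega\subset\R^n$ be bounded and measurable, and let $f:\Omega\to\R^m$ be odd and $1$-Lipschitz, with $0\le|x|^2-|f(x)|^2\le R^2$ on $\Omega$. Then
\[
 \int_\Omega\sqrt{\det\big(I-(\D f)^\top\D f\big)}\dd x\le|B^n|R^n .
\]
\end{lemma}

Let $\mu,\nu$ be absolutely continuous log-concave probability measures on $\R^n$, and let $T=\nabla\Phi$ be the Brenier map from $\mu$ to $\nu$. Let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $\D T$. Denote by $\mu_{1/2}$ the image of $\mu$ under $(\mathrm{id}+T)/2$, and by $h=-\int\varrho\log\varrho$ the entropy of a density $\varrho$. The Jacobian equation \cite[Theorem 4.4]{McCann} shows that the \emph{gap}
\begin{equation}\label{gapdef}
 g(\mu,\nu):=h(\mu_{1/2})-\frac{h(\mu)+h(\nu)}2
 =\int\sum_{m=1}^n\log\cosh\Big(\frac{\log\lambda_m}2\Big)\dd\mu .
\end{equation}
It is nonnegative and symmetric in $\mu,\nu$. We write $g(K,L)=g(\mu_K,\mu_L)$. In this case $\prod_m\lambda_m=|L|/|K|$, so the convexity of $\log\cosh$ gives
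\begin{equation}\label{gapradii}
 g(K,L)\ge n\log\cosh\Big(\frac12\log\frac{r(L)}{r(K)}\Big).
\end{equation}

For a probability measure $\mu$ on a metric space, put
\[
 s(\mu)=\sup\Big\{\int\Big|f-\int f\dd\mu\Big|\dd\mu:\ f\text{ is $1$-Lipschitz}\Big\}.
\]
On $\R^n$ we use the Euclidean metric unless another one is specified. The triangle inequality gives
\begin{equation}\label{sW1}
 |s(\mu)-s(\nu)|\le2W_1(\mu,\nu).
\end{equation}

\begin{lemma}[{E.~Milman \cite[Theorem 1.5]{Milman}}]\label{milman}
Let $\mu$ be a log-concave probability density on $\R^n$, or a smooth probability density on a complete connected Riemannian manifold with nonnegative Bakry--\'Emery Ricci curvature. If $f$ is locally Lipschitz and $m_f$ is a median of $f$, then
\[
 \int|f-m_f|\dd\mu\le C\,s(\mu)\int|\nabla f|\dd\mu,\qquad
 \Var_\mu f\le C\,s(\mu)^2\int|\nabla f|^2\dd\mu .
\]
\end{lemma}

Peyre \cite[Theorem 1]{Peyre} proved that $W_2(\mu,\nu)\le2\|\mu-\nu\|_{\dot H^{-1}(\mu)}$. Combined with Lemma~\ref{milman}, this shows that for a log-concave $\mu$ on $\R^n$ and a probability measure $f\mu$,
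\begin{equation}\label{peyre}
 W_2(\mu,f\mu)^2\le C\,s(\mu)^2\Var_\mu f .
\end{equation}

Call a probability measure $e^{-V}\dd x$ \emph{regular} if $V$ is smooth and $aI\le\D^2V\le bI$ for some $a,b>0$. By Caffarelli's regularity and contraction theorems \cite{Caf92,Caf00}, the Brenier potential $\Phi$ between two regular measures is smooth, and $\D^2\Phi$ lies between two positive multiples of $I$. In particular, the Riemannian metric $\D^2\Phi$ on $\R^n$ is complete.

\begin{lemma}\label{hessian}
Let $\mu,\nu$ be regular, and put $\ell=(\log\lambda_1,\ldots,\log\lambda_n)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Kolesnikov \cite{Kol}.)} The weighted manifold $(\R^n,\D^2\Phi,\mu)$ has nonnegative Bakry--\'Emery Ricci curvature.
\item \textup{(Klartag--Kolesnikov \cite{KK}.)} For every locally Lipschitz $f:\R^n\to\R$,
\[
 \Var_\mu f(\ell)\le4\int|\nabla f|^2(\ell)\dd\mu ,
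\]
where $|\nabla f|$ is the local Lipschitz constant.
\end{enumerate}
\end{lemma}

Finally, the moment of inertia controls both the asymmetry and the concentration of a body.

\begin{lemma}\label{inertia}
For every symmetric convex body $K$,
\[
 A(K)^2\le n\big(J(K)-1\big),\qquad
 s(\mu_K)^2\le C\,r(K)^2\Big(J(K)-1+\frac1n\Big).
\]
Moreover, with $\rho=\rho_K/r(K)$, one has $\int(\rho-1)^2\rho^n\dd\sigma\le J(K)-1$.
\end{lemma}

\begin{proof}
We may assume $r(K)=1$. A uniform point of $K$ can be written as $X=R\rho(\omega)\omega$, where $\omega$ has law $\rho^n\sigma$, and $R$ is independent of $\omega$ with density $nt^{n-1}$ on $[0,1]$. Hence $J(K)=\E\rho(\omega)^2$. The relative entropy of $\rho^n\sigma$ with respect to $\sigma$ is $H=n\,\E\log\rho(\omega)\ge0$. Since $(t-1)^2+2\log t\le t^2-1$,
\begin{equation}\label{JH}
 \E\big(\rho(\omega)-1\big)^2+\frac{2H}n\le J(K)-1 .
\end{equation}
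This proves the last assertion. Pinsker's inequality gives $A(K)^2=(\int|\rho^n-1|\dd\sigma)^2\le2H$, which proves the first.

Let $f$ be $1$-Lipschitz and $\bar f=\int f\dd\sigma$. By concentration on the sphere \cite{Ledoux}, $\int e^{cn(f-\bar f)^2}\dd\sigma\le2$. The variational formula for relative entropy then gives $cn\,\E(f(\omega)-\bar f)^2\le H+\log2$. Also $\E|X-\omega|\le\E|\rho(\omega)-1|+1/(n+1)$. Together with \eqref{JH}, these bounds yield $\E|f(X)-\bar f|\le C(J(K)-1+1/n)^{1/2}$.
\end{proof}

\section{Successive couplings and a remainder in the volume bound}\label{sec:gap}

The estimate of this section holds for every value of the deficit. The use of a spacelike graph and of Minkowski's determinant inequality follows \cite{CLXX}; compare also the entropic approach to the barycenter problem in \cite{CW}. By a matching we mean a family of disjoint two-element subsets of $\{1,\ldots,k\}$.

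\begin{proposition}\label{matching}
Let $k\ge3$, and let $K_1,\ldots,K_k$ be symmetric convex bodies satisfying \eqref{polarity}. For every matching $M$,
\begin{equation}\label{matchbound}
 \delta\ge\frac{2(k-2)}{k-1}\sum_{\{i,j\}\in M}g(K_i,K_j).
\end{equation}
Consequently, $\sum_{i<j}g(K_i,K_j)\le k\delta$.
\end{proposition}

\begin{proof}
For a nonempty set $Q\subset\{1,\ldots,k\}$, consider the quadratic form
\[
 \cB_Q(x)=\Big|\sum_{i\in Q}x_i\Big|^2-\sum_{i\in Q}|x_i|^2,\qquad x\in(\R^n)^Q .
\]
A \emph{block} on $Q$ consists of a symmetric random vector $P_Q$ with a bounded, compactly supported density $\varrho_Q$, and an odd Lipschitz map $F_Q:\R^n\to(\R^n)^Q$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the components of $F_Q(p)$ add up to $p$;
\item $F_Q(P_Q)\in\prod_{i\in Q}K_i$ almost surely;
\item $\cB_Q(F_Q(p)-F_Q(p'))\ge0$ for all $p,p'\in\R^n$.
\end{enumerate}
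Let $G_Q(p)\ge0$ be the matrix of the form $\xi\mapsto\cB_Q(\D F_Q(p)\xi)$, which is defined almost everywhere. Introduce the random variables
\[
 \alpha_Q=\varrho_Q(P_Q)^{-1/n},\qquad w_Q=\alpha_Q^2\,\det G_Q(P_Q)^{1/n}.
\]
For $Q=\{i\}$ we take $P_Q$ uniform on $K_i$ and $F_Q=\mathrm{id}$. Then $w_Q=0$, and $\alpha_Q$ is the constant $\alpha_i=|K_i|^{1/n}$.

\emph{Merging two blocks.} Suppose blocks on disjoint sets $Q,Q'$ are given. Couple them by $P_{Q'}=\nabla\varphi(P_Q)$, where $\varphi$ is an even Brenier potential, finite on $\R^n$. Put $P=P_Q+P_{Q'}$ and $\Pi=(\mathrm{id}+\partial\varphi)^{-1}$. Both $\Pi$ and $\mathrm{id}-\Pi$ are odd $1$-Lipschitz gradients of convex functions, and they send $P$ to $P_Q$ and $P_{Q'}$, respectively. Since Lipschitz maps preserve null sets, $P$ has a density $\varrho$. With $N=\D\Pi(P)$, we have $N=N^\top$ and $0\le N\le I$, and the Jacobian equation gives
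\begin{equation}\label{jac}
 \varrho(P)=\varrho_Q(P_Q)\det N=\varrho_{Q'}(P_{Q'})\det(I-N)\qquad\text{a.s.}
\end{equation}
In particular, $\varrho$ is bounded. Define
\[
 F_{Q\cup Q'}(p)=\big(F_Q(\Pi p),\,F_{Q'}(p-\Pi p)\big).
\]
We have
\[
 \cB_{Q\cup Q'}(x,x')=\cB_Q(x)+\cB_{Q'}(x')+2\Big\langle\sum_{i\in Q}x_i,\sum_{i\in Q'}x'_i\Big\rangle ,
\]
so (iii) follows from the monotonicity of $\partial\varphi$. Thus $(P,F_{Q\cup Q'})$ is a block. The chain rule applies almost surely, because $P_Q$ and $P_{Q'}$ have densities, and it gives
\[
 G_{Q\cup Q'}=NG_QN+(I-N)G_{Q'}(I-N)+2N(I-N).
\]
Apply Minkowski's determinant inequality to this sum and to $I=N+(I-N)$. Using \eqref{jac}, we obtain
\begin{equation}\label{merge}
 w_{Q\cup Q'}\ge w_Q+w_{Q'}+2\alpha_Q\alpha_{Q'},\qquad
 \alpha_{Q\cup Q'}\ge\alpha_Q+\alpha_{Q'}\qquad\text{a.s.}
\end{equation}

\emph{The lower bound.} Start with the $k$ singletons and merge each pair in $M$. This produces a partition of $\{1,\ldots,k\}$ into pairs and singletons. For $i$ in the part $Q$, put $\beta_i=\alpha_Q/|Q|$. If $i$ is unmatched, then $\beta_i=\alpha_i$. If $\{i,j\}\in M$, then $P_{\{i,j\}}/2$ has the law of the midpoint of $\mu_{K_i}$ and $\mu_{K_j}$. By \eqref{gapdef},
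\begin{equation}\label{beta}
 \E\log\beta_i=\E\log\beta_j=\frac{\log\alpha_i+\log\alpha_j}2+\frac{g(K_i,K_j)}n .
\end{equation}
Now merge the parts one after another. Denote the objects attached to the final block by $P,\varrho,F,G,w,\cB$. All earlier random variables are functions of $P$, and they keep their laws. Repeated use of \eqref{merge} gives
\[
 w\ge2\sum_{\{i,j\}\in M}\alpha_i\alpha_j+2\sum_{\{i,j\}\notin M}\beta_i\beta_j .
\]
A matched index occurs in $k-2$ terms of the second sum, and an unmatched one in $k-1$ terms. The arithmetic--geometric mean inequality, Jensen's inequality and \eqref{beta} therefore yield
\begin{equation}\label{lower}
 \log\frac{\E\,w^{n/2}}{(k(k-1))^{n/2}}
 \ge\frac1k\sum_{i=1}^k\log|K_i|+\frac{2(k-2)}{k(k-1)}\sum_{\{i,j\}\in M}g(K_i,K_j).
\end{equation}

\emph{The upper bound.} The set $\Omega=F^{-1}(\prod_iK_i)$ is compact and symmetric, and it contains $P$ almost surely. Put
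\[
 x=\sqrt{\frac{k-1}k}\,p,\qquad f(x)=\Big(F_i(p)-\frac pk\Big)_{i=1}^k .
\]
Then $\cB(F(p)-F(p'))=|x-x'|^2-|f(x)-f(x')|^2$. Hence $f$ is odd and $1$-Lipschitz, and \eqref{polarity} gives $0\le|x|^2-|f(x)|^2\le k(k-1)$ for $p\in\Omega$. Changing variables in Lemma~\ref{volume}, we get
\[
 \E\,w^{n/2}\le\int_\Omega\sqrt{\det G(p)}\dd p\le|B^n|\,(k(k-1))^{n/2}.
\]
Together with \eqref{lower}, this is \eqref{matchbound}.

Finally, $2(k-2)/(k-1)\ge1$, and a uniformly random matching of size $\lfloor k/2\rfloor$ contains a given pair with probability at least $1/k$. Averaging \eqref{matchbound} proves the last assertion.
\end{proof}

\section{A stability estimate for displacement concavity}\label{sec:displacement}

\begin{theorem}\label{displacement}
There are absolute constants $c_0,C>0$ such that any symmetric convex bodies $K,L\subset\R^n$ with $g(K,L)\le c_0$ satisfy
\[
 W_2(\mu_K,\mu_L)^2\le C\,s(\mu_K)^2\,g(K,L).
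\]
\end{theorem}

\begin{proof}
We first prove the corresponding estimate for even regular measures $\mu,\nu$. Write $g=g(\mu,\nu)$ and $s=s(\mu)$, and assume that $g$ is below a sufficiently small absolute constant. Expectations are taken with respect to $\mu$. The Brenier map $T=\nabla\Phi$ is odd, and so is $U=T-\mathrm{id}$.

\emph{Step 1: the tail of the spectrum.} Let $\Lambda=|\ell|$, with $\ell$ as in Lemma~\ref{hessian}. This is a bounded function. We have $\log\cosh(t/2)\ge c\min\{t^2,|t|\}$, and $u\mapsto\min\{u,\sqrt u\}$ is subadditive. So \eqref{gapdef} implies
\[
 \E\min\{\Lambda^2,\Lambda\}\le Cg .
\]
In particular, $p:=\mu(\Lambda\ge1)\le Cg\le1/4$. Apply Lemma~\ref{hessian}(2) to $f=(e^{\Lambda/4}-e^{1/4})_+$. Since $(\E f)^2\le p\,\E f^2$,
\[
 (1-p)\,\E f^2\le\frac14\,\E\big[e^{\Lambda/2}\1_{\Lambda\ge1}\big]
 \le\frac12\,\E f^2+\frac{\sqrt e}2\,p .
\]
Thus $\E f^2\le Cp$, and therefore $\E[e^{\Lambda/2}\1_{\Lambda\ge1}]\le Cg$.

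Let $|\nabla\cdot|_\Phi$ denote the length of the gradient in the metric $\D^2\Phi$, and put $\|\nabla U\|^2=\sum_m|\nabla U_m|_\Phi^2$, where the $U_m$ are the components of $U$. Then
\[
 \|\nabla U\|^2=\tr\big((\D T-I)(\D T)^{-1}(\D T-I)\big)
 =4\sum_{m=1}^n\sinh^2\frac{\ell_m}2\le4\sinh^2\frac\Lambda2 .
\]
The last inequality holds because $u\mapsto\sinh^2(\sqrt u/2)$ is convex and vanishes at $0$. With $a=2\Lambda\1_{\Lambda<1}$ and $b=e^{\Lambda/2}\1_{\Lambda\ge1}$, we conclude that
\begin{equation}\label{ab}
 \|\nabla U\|\le a+b,\qquad\E a^2\le Cg,\qquad\E b\le Cg .
\end{equation}

\emph{Step 2: concentration in the Hessian metric.} Let $\tau$ be the value of $s(\mu)$ for the metric $\D^2\Phi$. It is finite, since this metric is comparable to the Euclidean one. By Lemmas~\ref{milman} and~\ref{hessian}(1),
\begin{equation}\label{cheeger}
 \E|f-m_f|\le C\tau\,\E|\nabla f|_\Phi .
\end{equation}
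For $v\in\R^n$, the odd function $\ip Uv$ has median zero. Apply \eqref{cheeger} to it and average over a standard Gaussian vector $v$. By \eqref{ab},
\begin{equation}\label{EU}
 \E|U|\le C\tau\,\E\|\nabla U\|\le C\tau\sqrt g .
\end{equation}

We next bound $\tau$ in terms of $\E|U|$. Measuring the length of the straight segment and using the Cauchy--Schwarz inequality, we see that the Riemannian distance satisfies
\[
 d_\Phi(x,y)\le\ip{x-y}{T(x)-T(y)}^{1/2}\le|x-y|+\frac{|U(x)|+|U(y)|}2 .
\]
If $f$ is $1$-Lipschitz for $d_\Phi$, then
\[
 \tilde f(x)=\inf_y\Big\{f(y)+|x-y|+\frac{|U(y)|}2\Big\}
\]
is $1$-Lipschitz for the Euclidean metric, and $|f-\tilde f|\le|U|/2$. Hence
\[
 \tau\le s+\E|U|\le s+C\tau\sqrt g .
\]
Since $g$ is small, this gives $\tau\le2s$. By \eqref{EU} and \eqref{sW1}, it follows that
\begin{equation}\label{tau}
 \E|U|\le Cs\sqrt g,\qquad s(\nu)\le Cs .
\end{equation}

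\emph{Step 3: a truncated second moment.} Let $m$ be a median of $|U|$, so that $m\le Cs\sqrt g$. Put $Z=\min\{(|U|-m)_+,s\}$. The function $Z^2$ has median zero, and $|\nabla Z^2|_\Phi\le2Z\|\nabla U\|$. By \eqref{cheeger} and \eqref{ab},
\[
 \E Z^2\le Cs\,\E[Z(a+b)]\le Cs\sqrt g\,(\E Z^2)^{1/2}+Cs^2g .
\]
Thus $\E Z^2\le Cs^2g$, and consequently
\begin{equation}\label{trunc}
 \E\min\{|U|,s\}^2\le2m^2+2\,\E Z^2\le Cs^2g .
\end{equation}

\emph{Step 4: removing the truncation.} By \eqref{trunc}, $p':=\mu(|U|>s)\le Cg\le1/2$. Let $\mu'$ be $\mu$ conditioned on $\{|U|\le s\}$, and let $\nu'=T_\#\mu'$. Then $W_2(\mu',\nu')^2\le Cs^2g$, again by \eqref{trunc}. The densities $\dd\mu'/\dd\mu$ and $\dd\nu'/\dd\nu$ are at most $1/(1-p')$, so their variances are at most $2p'$. From \eqref{peyre} and \eqref{tau} we get
\[
 W_2(\mu,\mu')^2+W_2(\nu,\nu')^2\le Cs^2g .
\]
The triangle inequality gives $W_2(\mu,\nu)^2\le Cs^2g$.

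\emph{Step 5: approximation.} Let $\gamma_\varepsilon$ be the centered Gaussian measure with covariance $\varepsilon I$. Let $\mu^\varepsilon$ and $\nu^\varepsilon$ be the probability measures proportional to $e^{-\varepsilon|x|^2/2}(\mu_K*\gamma_\varepsilon)$ and $e^{-\varepsilon|x|^2/2}(\mu_L*\gamma_\varepsilon)$. They are even and regular, and they converge in $W_2$ to $\mu_K$ and $\mu_L$ as $\varepsilon\to0$. By \eqref{sW1}, $s(\mu^\varepsilon)\to s(\mu_K)$.

The density of $\mu^\varepsilon$ is at most $(1+o(1))/|K|$, so $\liminf h(\mu^\varepsilon)\ge h(\mu_K)$. The same holds for $\nu^\varepsilon$. The midpoints converge in $W_2$, by the stability and uniqueness of optimal plans \cite[Theorem 5.20]{Villani}, and $h$ is upper semicontinuous for this convergence. Therefore $\limsup g(\mu^\varepsilon,\nu^\varepsilon)\le g(K,L)$, and the theorem follows by letting $\varepsilon\to0$.
\end{proof}

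\section{Proof of the dimension-free estimates}\label{sec:proof}

Condition \eqref{polarity} is not homogeneous in the separate variables. The next lemma replaces it by a homogeneous inequality, at the price of a variance term with an absolute coefficient.

\begin{lemma}\label{homog}
There is an absolute constant $C_0\ge4$ such that, if $k\ge3$ and the symmetric convex bodies $K_1,\ldots,K_k$ satisfy \eqref{polarity}, then for all $x_1,\ldots,x_k,z\in\R^n$,
\begin{equation}\label{homogineq}
 \sum_{i=1}^k|x_i|^2\le\sum_{i=1}^k\|x_i\|_{K_i}^2+C_0\sum_{i=1}^k|x_i-z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider $z=\frac1k\sum_ix_i$. Put
\[
 u_i=x_i-z,\qquad V=\frac1k\sum_i|u_i|^2,\qquad Y=\frac1k\sum_i\|x_i\|_{K_i}^2 .
\]
Since $\frac1k\sum_i|x_i|^2=|z|^2+V$, we must show that $|z|^2\le Y+CV$. By homogeneity we may assume $|z|=1$, and we may clearly assume $V\le1/64$.

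Let $Q=\{i:|u_i|\le1/4\}$ and $m=|Q|$. Then $m\ge k(1-16V)\ge3k/4>2$. For $i,j\in Q$, we have $\ip{x_i}{x_j}=1+t$ with $t=\ip z{u_i+u_j}+\ip{u_i}{u_j}$ and $|t|\le9/16$. In this range $\log(1+t)\ge t-2t^2$, so
\[
 \log\ip{x_i}{x_j}\ge\ip z{u_i+u_j}-C\big(|u_i|^2+|u_j|^2\big).
\]
Moreover,
\[
 \Big|\sum_{i\in Q}u_i\Big|=\Big|\sum_{i\notin Q}u_i\Big|\le4\sum_i|u_i|^2=4kV .
\]
Hence the geometric mean of $\ip{x_i}{x_j}$ over the pairs in $Q$ is at least $e^{-CV}$.

Apply \eqref{polarity} to the points $x_i/\|x_i\|_{K_i}$ for $i\in Q$, and to $0$ for $i\notin Q$. Two uses of the arithmetic--geometric mean inequality give
\[
 \binom k2\ge\binom m2e^{-CV}\prod_{i\in Q}\|x_i\|_{K_i}^{-2/m}
 \ge\binom m2e^{-CV}\frac m{kY}.
\]
Since $m/k\ge1-16V$ and $(m-1)/(k-1)\ge1-24V$, it follows that $Y\ge1-CV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convexthm}]
Write $r_i=r(K_i)$ and $J_i=J(K_i)$. By Proposition~\ref{matching}, after relabeling the bodies we may assume that
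\begin{equation}\label{center}
 \sum_{i=2}^kg(K_1,K_i)\le2\delta .
\end{equation}
Take $\delta$ below a small absolute constant, so that every term is at most $c_0$.

We begin with the radii. By \eqref{gapradii} and \eqref{center}, $n\sum_i\log^2(r_i/r_1)\le C\delta$. The mean of the numbers $\log r_i$ is $-\delta/(nk)$, and their mean square distance from their mean is at most that from $\log r_1$. Therefore
\begin{equation}\label{radii}
 \sum_{i=1}^k\log^2r_i\le\frac{C\delta}n .
\end{equation}
In particular, $1/2\le r_i\le2$ for all $i$.

Put $s=s(\mu_{K_1})$. Let $X_1$ be uniform on $K_1$, and let $X_i$ be its image under the Brenier map from $\mu_{K_1}$ to $\mu_{K_i}$. Theorem~\ref{displacement} and \eqref{center} give
\[
 \sum_{i=1}^k\E|X_i-X_1|^2\le Cs^2\delta .
\]
Take $x_i=X_i$ and $z=X_1$ in \eqref{homogineq}, and integrate. Since $\E\|X_i\|_{K_i}^2=\frac n{n+2}$ and $\E|X_i|^2=\frac n{n+2}r_i^2J_i$, we obtain
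\[
 \sum_{i=1}^kr_i^2J_i\le k+Cs^2\delta .
\]
On the other hand, $\sum_ir_i^2\ge k+\sum_i\log r_i^2=k-2\delta/n$. Subtracting, and using $J_i\ge1$ and $r_i\ge1/2$, we arrive at
\begin{equation}\label{bootstrap}
 \sum_{i=1}^k(J_i-1)\le C\delta\Big(\frac1n+s^2\Big).
\end{equation}
Lemma~\ref{inertia}, applied to $K_1$, now gives
\[
 s^2\le C\Big(J_1-1+\frac1n\Big)\le\frac Cn+C\delta s^2 .
\]
For $\delta$ small enough, the last term is absorbed by the left-hand side, so $s^2\le C/n$. Inserting this in \eqref{bootstrap} and adding \eqref{radii} proves \eqref{convexbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $c_1\le1$ be a threshold for which Theorem~\ref{convexthm} holds. If $\delta>c_1$, then \eqref{main} holds with any $c\le c_1$. Assume $\delta\le c_1$.

Let $\widetilde K_i$ be the closed convex hull of $K_i$, and put $\varepsilon_i=\log(|\widetilde K_i|/|K_i|)\ge0$. The hulls satisfy \eqref{polarity}, and their deficit is $\delta-\sum_i\varepsilon_i$. This number is nonnegative by Theorem~\ref{thmA}, so $\sum_i\varepsilon_i\le\delta$. Theorem~\ref{convexthm} and Lemma~\ref{inertia} give
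\[
 \sum_{i=1}^k\big(A(\widetilde K_i)^2+n\log^2r(\widetilde K_i)\big)\le C\delta .
\]
We have $\log r(K_i)=\log r(\widetilde K_i)-\varepsilon_i/n$, and
\[
 |K_i\triangle\,r(K_i)B^n|\le|\widetilde K_i\triangle\,r(\widetilde K_i)B^n|+2\big(|\widetilde K_i|-|K_i|\big).
\]
Hence $A(K_i)\le C(A(\widetilde K_i)+\varepsilon_i)$. Since $\sum_i\varepsilon_i^2\le\delta$, we conclude that
\[
 \sum_{i=1}^k\big(A(K_i)^2+n\log^2r(K_i)\big)\le C\delta ,
\]
which implies \eqref{main}.
\end{proof}

\section{Stability in the Hausdorff distance}\label{sec:haus}

In this section, constants may depend on $n$ and $q$, but not on $k$. We denote the geodesic distance on $S^{n-1}$ by $d$.

\begin{proof}[Proof of the estimate in Theorem \ref{hausthm}]
By Theorem~\ref{mainthm}, $|K_i\triangle B^n|\le C\sqrt\delta$. For convex bodies, convergence to $B^n$ in measure implies convergence in the Hausdorff distance. So, for $\delta$ small, the functions
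\[
 v_i(\omega)=1-\|\omega\|_{K_i}^2,\qquad\omega\in S^{n-1},
\]
satisfy $\|v_i\|_\infty\le1/2$, and $d_H(K_i,B^n)\le C\|v_i\|_\infty$. The last assertion of Lemma~\ref{inertia} and Theorem~\ref{convexthm} give
\begin{equation}\label{L2}
 \sum_i\int v_i^2\dd\sigma\le C\delta .
\end{equation}

Consider the Hopf--Lax semigroup
\[
 Q_tv(\theta)=\max_{\omega\in S^{n-1}}\Big\{v(\omega)-\frac{d(\omega,\theta)^2}{2t}\Big\},
\]
and put $t_0=1/(2C_0)\le1/8$. Applying \eqref{homogineq} to unit vectors, we see that $\sum_iQ_{t_0}v_i\le0$. Also,
\[
 \log r(K_i)=\frac1n\log\int(1-v_i)^{-n/2}\dd\sigma\le\frac12\int v_i\dd\sigma+C\int v_i^2\dd\sigma .
\]
Since $\sum_i\log r(K_i)=-\delta/n$, these facts and \eqref{L2} show that
\[
 \sum_iE_i\le C\delta,\qquad\text{where}\quad
 E_i=\int(Q_{t_0}v_i-v_i)\dd\sigma+\int v_i^2\dd\sigma .
\]
It remains to prove $\|v_i\|_\infty^q\le CE_i$. We drop the index, put $\eta=\|v\|_\infty$, and may assume $E\le1$.

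The equation $\partial_tQ_tv=\frac12|\nabla Q_tv|^2$ holds almost everywhere \cite[Theorem 22.46]{Villani}. Hence there is $t\in[t_0/2,t_0]$ such that $f=Q_tv$ satisfies $\int|\nabla f|^2\dd\sigma\le CE$. Since $v\le f\le Q_{t_0}v$, we also have $\int|f|\dd\sigma\le2\sqrt E$. Let $p=(n-1)/(q-2)$, so that $p=\infty$ for $n=2$ and $p=2(n-1)/(n-3)$ for $n\ge4$. The Sobolev inequality on $S^{n-1}$ gives
\begin{equation}\label{sobolev}
 \|f\|_{L^p(\sigma)}^2\le CE .
\end{equation}

We claim that $|f|\ge\eta/2$ on a cap of radius $c\sqrt\eta$. If $v(\theta_0)=\eta$ for some $\theta_0$, then $f(\theta)\ge\eta-d(\theta,\theta_0)^2/t_0$, and the claim follows. Otherwise $v(\theta_0)=-\eta$ for some $\theta_0$, at which $\|\cdot\|_K$ attains its maximum on the sphere. The supporting hyperplane of $K$ in this direction is orthogonal to $\theta_0$, so $\|\omega\|_K\ge\sqrt{1+\eta}\,|\ip\omega{\theta_0}|$. Therefore
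\[
 v(\omega)\le-\eta+2d(\omega,\theta_0)^2\le-\eta+4d(\theta,\theta_0)^2+4d(\omega,\theta)^2 .
\]
As $t\le1/8$, this yields $f(\theta)\le-\eta+4d(\theta,\theta_0)^2$, and the claim follows again.

Thus $\|f\|_{L^p(\sigma)}^2\ge c\,\eta^{2+(n-1)/p}=c\,\eta^q$. Together with \eqref{sobolev}, this completes the proof.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Fix $n\ge2$, $k\ge3$ and $0<\varepsilon\le1/2$. Put $t_1=(1+\varepsilon)/k$, $t_2=(1-\varepsilon)/k$, and $t_i=1/k$ for $i\ge3$. Let $a_i=(k-1)t_i/(1-t_i)$. Then
\[
 1+\varepsilon\le a_1\le2,\qquad 1-\varepsilon^2\le a_1a_2<1,\qquad a_i=1\quad(i\ge3).
\]
For real numbers $y_i$, the Cauchy--Schwarz inequality $(\sum_iy_i)^2\le\sum_iy_i^2/t_i$ can be written as
\begin{equation}\label{CS}
 \sum_{i<j}y_iy_j\le\frac{k-1}2\sum_i\frac{y_i^2}{a_i}.
\end{equation}
The same inequality holds with all $a_i=1$.

\emph{The asymmetry.} Let $K_i$ be the unit ball stretched by the factor $\sqrt{a_i}$ along the first axis. Summing \eqref{CS} over the coordinates, with all $a_i=1$ in the last $n-1$ of them, gives \eqref{polarity}. Also $\delta=-\frac12\log(a_1a_2)\le\varepsilon^2$.

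The asymmetry $A(K_1)$ is the $L^1$ distance between the law of the direction $\omega$ of a uniform point of $K_1$ and $\sigma$. Test both measures on the set
\[
 \big\{\sqrt{n-1}\,|\omega_1|\le|(\omega_2,\ldots,\omega_n)|\big\}.
\]
If $\xi$ has Student's distribution with $n-1$ degrees of freedom, we obtain
\[
 A(K_1)\ge2\,\Prob\big(a_1^{-1/2}<|\xi|\le1\big)\ge c\varepsilon ,
\]
because the density of $\xi$ on $[0,1]$ is bounded below by an absolute constant. Hence $n(J(K_1)-1)\ge A(K_1)^2\ge c\delta$, with $\delta>0$ arbitrarily small. So the asymmetry term in \eqref{main} and the moment term in \eqref{convexbound} are optimal up to absolute constants, for every $n$ and $k$.

\emph{The radii.} Let $K_i=\sqrt{a_i}\,B^n$. Then \eqref{CS} again gives \eqref{polarity}. Now $\delta\le n\varepsilon^2$, while $n\log^2r(K_1)\ge cn\varepsilon^2\ge c\delta$. Moreover, $|K_1\triangle B^n|\ge c\sqrt{n\delta}\,|B^n|$. Thus, in a dimension-free estimate, $K_i$ has to be compared with the ball of its own volume rather than with $B^n$.

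\emph{The Hausdorff distance.} The first example has $d_H(K_1,B^n)\ge c\varepsilon\ge c\sqrt\delta$, so no exponent $q<2$ is possible. Next, take $K_1=\{x\in B^n:|x_1|\le1-\varepsilon\}$ and $K_i=B^n$ for $i\ge2$. This tuple satisfies \eqref{polarity}, has $d_H(K_1,B^n)=\varepsilon$, and has $\delta\le C_n\varepsilon^{(n+1)/2}$. So no exponent $q<(n+1)/2$ is possible. This proves the last assertion of Theorem~\ref{hausthm}.

\end{document}
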